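\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Equiangular Subspaces at a Fixed Geodesic Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balla and Sudakov asked for bounds on the number of $k$--planes in $\R^n$ whose pairwise geodesic distances in the Grassmannian all equal $\delta$. We study this problem for fixed $\delta$. Below the injectivity radius $\pi/2$ we prove the bound $C(\delta)\,k(n-k)$, which extends Bukh's theorem on equiangular lines to every $k$. From $\pi/2$ up to, but excluding, the diameter, we construct superlinear families.

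For $k=2$ we determine the order of growth at every distance: it is $n$ for $\delta<\pi/2$, it is $n^2$ for $\delta=\pi/2$, it is $n^{3/2}$ for $\pi/2<\delta<\pi/\sqrt2$, and it is $n$ again at the diameter $\pi/\sqrt2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A family of lines through the origin of $\R^n$ is \emph{equiangular} if any two of them form the same angle. Such a family can have on the order of $n^2$ members \cite{deCaen}, but only if the angle varies with $n$. The problem with a prescribed angle goes back to Lemmens and Seidel \cite{LS}. Bukh \cite{Bukh} proved that the answer is then linear in $n$, and the constant was studied in \cite{GY,BDKS} and determined in \cite{JTYZZ}.

What happens when lines are replaced by $k$--planes? The answer depends on how the distance between two planes is measured. For the chordal distance, the Fubini--Study distance and individual principal angles, upper bounds are proved in \cite{CHS,BS,WY}. Balla and Sudakov \cite[Sections 3 and 4]{BS} pointed out that nothing was known for the Riemannian, or \emph{geodesic}, distance of the Grassmannian, and asked for methods that give upper bounds in this case. Here we treat their problem when the common distance is prescribed.

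The bounds just mentioned come from the polynomial method, which does not apply directly because the geodesic distance is transcendental. We write the squared distance as an integral of logarithms of positive semidefinite kernels, and we treat separately the families that approach the cut locus, where these logarithms are singular.

We obtain three results.
\begin{enumerate}
\item Below the injectivity radius, the size of a family is at most a constant times the dimension of the Grassmannian. The constant depends only on the distance.
\item For every $k\ge2$, linear growth fails at all other distances except the diameter.
\item For $k=2$, we find the order of growth at every fixed distance.
\end{enumerate}

\subsection{The Geodesic Distance and Its Cut Locus}

Let $G(k,n)$ be the Grassmannian of $k$--planes in $\R^n$. We always assume $k\le n-k$. If $0\le\theta_1\le\dots\le\theta_k\le\frac\pi2$ are the principal angles between $\E,\F\in G(k,n)$, their geodesic distance is
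\[
d(\E,\F)=\big(\theta_1^2+\dots+\theta_k^2\big)^{1/2}.
\]
The plane $\F$ lies in the cut locus of $\E$ exactly when $\theta_k=\frac\pi2$. The injectivity radius is $\frac\pi2$ and the diameter is $\frac\pi2\sqrt k$; see \cite{Wong}.

\begin{definition}[Equilateral families]\label{def:N}
Let $\delta>0$. A family $\E_1,\dots,\E_N\in G(k,n)$ is \emph{$\delta$--equilateral} if $d(\E_i,\E_j)=\delta$ for all $i\ne j$. The largest size of such a family is denoted by $N_\delta(k,n)$.
\end{definition}

In the notation of \cite{BS} this is $N^{d_G}_\delta(k,n)$. The individual principal angles may change from pair to pair. At the diameter the planes must be mutually orthogonal, so that $N_{\pi\sqrt k/2}(k,n)=\lfloor n/k\rfloor$.

\subsection{Linear Growth Below the Injectivity Radius}

Our first result is proved in Section~\ref{sec:linear}. For $k=1$ it is Bukh's theorem on equiangular lines.

\begin{theorem}\label{thm:A}
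For every $0<\delta<\frac\pi2$ there is a constant $C(\delta)$ such that, for all $k$ and $n$,
\[
n-k+1\le N_\delta(k,n)\le C(\delta)\,k(n-k).
\]
\end{theorem}

The factor $k$ cannot be removed (Remark~\ref{rem:k}). A bound of the same form holds at any distance for families whose principal angles stay away from $\frac\pi2$ (Theorem~\ref{thm:away}).

The proof uses two ideas from the case of lines: Ramsey's theorem shows that the atypical pairs form a graph of bounded degree, and a comparison of trace and Frobenius norm bounds the rank. Both appear in \cite{BDKS}, and Ramsey's theorem is already used in \cite{Bukh}. To apply them here we rescale a one--parameter family of kernels so that all row sums are equal, and we linearize the distance in the rescaled kernels.

\subsection{Superlinear Growth Near the Cut Locus}

The function $s\mapsto\arccos^2|s|$ has a corner at $s=0$, which corresponds to the cut locus. When $k\geq 2$, this corner in one principal angle can cancel a first order variation of another. In Section~\ref{sec:lower} we use this to prove the following.

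\begin{theorem}\label{thm:B}
Let $k\ge2$ and $\frac\pi2\le\delta<\frac\pi2\sqrt k$. There is $c=c(k,\delta)>0$ such that
\[
N_\delta(k,n)\ge c\,n^{3/2}.
\]
If moreover $\delta=\frac\pi2\sqrt j$ for an integer $j$, then $N_\delta(k,n)\ge c\,n^2$.
\end{theorem}

\begin{corollary}
Fix $k$ and $0<\delta\le\frac\pi2\sqrt k$. Then $N_\delta(k,n)=O(n)$ if and only if $\delta$ is smaller than the injectivity radius or equal to the diameter.
\end{corollary}

\subsection{The Order of Growth for Planes}

For $k=2$ both constructions have the optimal order. This is proved in Section~\ref{sec:planes}.

\begin{theorem}\label{thm:C}
For fixed $\delta$ and $n\to\infty$,
\[
N_\delta(2,n)=
\begin{cases}
\Theta(n)&\text{if }0<\delta<\pi/2,\\
\Theta(n^2)&\text{if }\delta=\pi/2,\\
\Theta(n^{3/2})&\text{if }\pi/2<\delta<\pi/\sqrt2,\\
\lfloor n/2\rfloor&\text{if }\delta=\pi/\sqrt2.
\end{cases}
\]
\end{theorem}

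Two parts of the problem are not settled here. For $k\ge3$ we have no upper bounds matching Theorem~\ref{thm:B}. Also, our constants depend on $\delta$, so we do not determine the order of $\max_\delta N_\delta(k,n)$.

\section{Preliminaries}

We first collect standard facts about matrices, for which we refer to \cite{HJ}. Then we give the integral formula for the distance.

\subsection{Gram matrices}\label{sec:gram}

We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $J$ for the all--ones matrix, $\circ$ for the entrywise product and $\preceq$ for the positive semidefinite order. Eigenvalues are ordered as $\lambda_1\ge\lambda_2\ge\cdots$. If $0\preceq A\preceq A'$, then
\[
\lambda_r(A)\le\lambda_r(A'),\qquad \|A\|\le\|A'\|,\qquad A\circ A\preceq A'\circ A'.
\]
If $A,B\succeq0$, then $\sum_{i,j}A_{ij}B_{ij}\ge0$ and
\begin{equation}\label{eq:trace}
(\tr A)^2\le\rank(A)\,\|A\|^2.
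\end{equation}
By the Eckart--Young Theorem, the squared Frobenius distance from $A\succeq0$ to the matrices of rank at most one is $\sum_{r\ge2}\lambda_r(A)^2$.

The \emph{centered Gram matrix} of vectors $y_1,\dots,y_N$ is the Gram matrix of the vectors $y_i-\bar y$, where $\bar y$ is their mean. Its trace is $\frac1{2N}\sum_{i,j}\|y_i-y_j\|^2$. For any $y_0$, it is obtained from the Gram matrix of the $y_i-y_0$ by multiplying on both sides by $I-J/N$, an operation that does not increase the norm. Applying an orthogonal projection to the $y_i$ decreases both the Gram matrix and the centered Gram matrix in the order $\preceq$.

\subsection{An integral formula for the distance}

Let $P_\E$ be the orthogonal projection onto $\E$. For $t\in[0,1]$ define
\begin{equation}\label{eq:K}
K_t(\E,\F):=\prod_{l=1}^k(1-t\sin^2\theta_l).
\end{equation}
The kernel $K_1$ is known as the Binet--Cauchy kernel; see \cite{Harandi}. Let $\nu$ be the probability measure $dt/(2\sqrt{1-t})$ on $[0,1]$.

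\begin{lemma}\label{lem:kernel}
The kernels $K_t$ have the following properties.
\begin{enumerate}
\item There is a smooth map $v_t$ from $G(k,n)$ to the unit sphere of a Euclidean space such that $K_t(\E,\F)=\langle v_t(\E),v_t(\F)\rangle$.
\item For $t<1$ we have $(1-t)^{d(\E,\F)^2}\le K_t(\E,\F)\le1$.
\item We have
\[
d(\E,\F)^2=-\int_0^1\frac{\log K_t(\E,\F)}{t}\,d\nu(t).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The $r$--th elementary symmetric function of the numbers $\cos^2\theta_l$ is $\tr\bigwedge^r(P_\E P_\F)$. Expanding $\prod_l(1-t+t\cos^2\theta_l)$ therefore gives
\[
K_t(\E,\F)=\sum_{r=0}^k(1-t)^{k-r}t^r\,\big\langle{\textstyle\bigwedge^r}P_\E,{\textstyle\bigwedge^r}P_\F\big\rangle .
\]
Since $K_t(\E,\E)=1$, this proves (1). For (2), use $(1-t)^s\le1-ts$ for $s\in[0,1]$, together with $\sin^2\theta\le\theta^2$. For (3), expand the logarithm and evaluate the beta integrals:
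\[
-\int_0^1\frac{\log(1-t\sin^2\theta)}{t}\,d\nu(t)=\sum_{m\ge1}\frac{(2\sin\theta)^{2m}}{2m^2\binom{2m}{m}}=\theta^2 .
\]
The last equality is the Taylor series of $\arcsin^2$, valid for $0\le\theta\le\frac\pi2$.
\end{proof}

\section{Equilateral families away from the cut locus}\label{sec:linear}

In this section $\E_1,\dots,\E_N$ is a $\delta$--equilateral family with $N\ge2$, and $\delta>0$ is arbitrary. No constant will depend on $k$, $n$ or $N$.

\subsection{Rescaling the kernels}

Put $K_{ij}(t):=K_t(\E_i,\E_j)$. When these entries are positive, in particular for $t<1$, the function
\[
x\longmapsto\frac1{2N}\sum_{i,j}K_{ij}(t)e^{x_i+x_j}-\sum_ix_i
\]
is strictly convex and coercive on $\R^N$. Let $x(t)$ be its minimizer, and set
\begin{equation}\label{eq:SW}
S_{ij}(t):=K_{ij}(t)e^{x_i(t)+x_j(t)},\qquad W(t):=\frac{S(t)-J}{t}\quad(t>0).
\end{equation}
This is the symmetric form of Sinkhorn's scaling \cite{Sinkhorn}. The critical point equations say that all row sums of $S(t)$ equal $N$. Since $S(t)\succeq0$, the matrix $W(t)$ is positive semidefinite and has zero row sums. Also $S(0)=J$.

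\begin{lemma}\label{lem:scaling}
\begin{enumerate}
\item For $t<1$, both $|x_i(t)|$ and $\frac12|\log S_{ij}(t)|$ are at most $\delta^2\log\frac1{1-t}$.
\item Let $\tau\in(0,1]$ and $\eta>0$. Suppose that $\tau\sin^2\theta\le1-\eta$ for every principal angle $\theta$ between members of the family. Then $x_i$, $K_{ij}$ and $W_{ij}$ are smooth on $[0,\tau]$, with $C^2$ norms bounded in terms of $\delta$ and $\eta$.
\end{enumerate}
\end{lemma}

For $\tau<1$, the hypothesis of (2) always holds with $\eta=1-\tau$.

\begin{proof}
Suppose $e^{-a}\le K_{ij}\le1$, and let $M$ be the mean of the numbers $e^{x_j}$. The row sum condition gives $1/M\le e^{x_i}\le e^a/M$. Averaging over $i$ gives $1\le M\le e^{a/2}$. Hence $-a/2\le x_i\le a$ and $|\log S_{ij}|\le2a$. Part (1) now follows from Lemma~\ref{lem:kernel}.

In the situation of (2), the function $\log K_{ij}=\sum_l\log(1-t\sin^2\theta_l)$ and its first three derivatives are bounded in terms of $\delta$ and $\eta$, because $\sum_l\sin^2\theta_l\le\delta^2$. By the previous paragraph, $x_i$ and $S_{ij}$ are bounded too.

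The Jacobian in $x$ of the equations $\frac1N\sum_jS_{ij}=1$ is $I+A$, where $A=S/N\succeq0$. Thus $x(t)$ is smooth. Write
\[
(I+A)^{-1}=I-A(I+A)^{-1}.
\]
We have $\|(I+A)^{-1}y\|\le\sqrt N\,\|y\|_\infty$ and $\|Ay\|_\infty\le\max_{i,j}S_{ij}\cdot\|y\|/\sqrt N$. So $(I+A)^{-1}$ is bounded on $\ell^\infty$. Differentiating the equations $m$ times expresses $(I+A)x^{(m)}$ through averages involving derivatives of $\log K_{ij}$ and lower derivatives of $x$. By induction, the first three derivatives of $x_i$ and $S_{ij}$ are bounded. Finally, $W(t)=\int_0^1S'(st)\,ds$.
\end{proof}

Define
\[
\alpha_i:=\int_0^1\frac{x_i(t)}t\,d\nu(t)-\frac{\delta^2}2 .
\]
These numbers are bounded in terms of $\delta$. By Lemma~\ref{lem:kernel}, the equilateral condition becomes
\begin{equation}\label{eq:main}
\int_0^1\frac{\log(1+tW_{ij}(t))}{t}\,d\nu(t)=
\begin{cases}\alpha_i+\alpha_j&\text{if }i\ne j,\\ 2\alpha_i+\delta^2&\text{if }i=j.\end{cases}
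\end{equation}

\subsection{The atypical pairs have bounded degree}

\begin{proposition}\label{prop:degree}
For every $\eps>0$ and $\tau\in(0,1)$ there is $D=D(\delta,\eps,\tau)$ such that, for every $i$, all but at most $D$ indices $j$ satisfy
\[
\int_0^\tau W_{ij}(t)^2\,dt\le\eps .
\]
\end{proposition}

\begin{proof}
Let $\gamma\in(0,\frac12)$ be small. By Lemma~\ref{lem:scaling}(1) we can choose $\tau'\in[\tau,1)$ such that the interval $[\tau',1]$ contributes at most $\gamma$, in absolute value, to every integral in \eqref{eq:main}. Put $g_{ij}:=W_{ij}^2/(1+W_{ii})$.

\emph{First step: a consequence of Ramsey's theorem.}
We claim that there is $D=D(\delta,\gamma,\tau')$ such that, for every $i$, every set of $D$ indices contains $j\ne j'$ with
\begin{equation}\label{eq:ramsey}
W_{jj'}(t)\ge g_{ij}(t)-\gamma\qquad\text{for all }t\in[0,\tau'].
\end{equation}
By Lemma~\ref{lem:scaling}(2), the entries of $W$ lie in a compact subset of $C[0,\tau']$ that depends only on $\delta$ and $\tau'$. Let $M$ bound their absolute values, and divide this compact set into finitely many pieces of diameter at most $\gamma'$. Given $m\ge 2$, if $D$ is large, the pigeonhole principle and Ramsey's theorem provide a subset $H$ of $m$ indices with two properties: all $W_{ij}$ with $j\in H$ lie in one piece, and all $W_{jj'}$ with distinct $j,j'\in H$ lie in one piece.

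Fix distinct $j,j'\in H$. For given $t$, write $W(t)$ as the Gram matrix of vectors $z_1,\dots,z_N$, and let $\bar z$ be the mean of those indexed by $H$. Then
\[
\|\bar z\|^2\le W_{jj'}(t)+\gamma'+\frac{2M}m,\qquad |\langle z_i,\bar z\rangle-W_{ij}(t)|\le\gamma'.
\]
The Cauchy--Schwarz inequality gives $g_{ij}(t)\le\|\bar z\|^2+2M\gamma'$. Taking $\gamma'$ small and $m$ large proves the claim.

\emph{Second step: integration.}
For $g\ge0$ and $0<t\le1$ we have
\[
\frac{\log(1+tg-t\gamma)}t\ge\log(1+g)-2\gamma .
\]
Hence \eqref{eq:main} and \eqref{eq:ramsey} imply
\begin{equation}\label{eq:alpha}
\alpha_j+\alpha_{j'}\ge\int_0^\tau\log(1+g_{ij})\,d\nu-3\gamma\ge c\int_0^\tau W_{ij}^2\,dt-3\gamma,
\end{equation}
where $c=c(\delta,\tau)>0$ does not depend on $\gamma$.

In particular, fewer than $D$ indices satisfy $\alpha_j<-2\gamma$. If $N$ exceeds a suitable constant, the mean $\bar\alpha$ of the $\alpha_j$ is therefore at least $-3\gamma$. On the other hand, $W$ has zero row sums and $\log(1+s)\le s$. Averaging \eqref{eq:main} over $j$ gives $\alpha_i+\bar\alpha\le0$. Thus $\alpha_i\le3\gamma$ for all $i$.

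By \eqref{eq:alpha}, every set of $D$ indices now contains some $j$ with $c\int_0^\tau W_{ij}^2\,dt\le9\gamma$. Take $\gamma\le c\eps/9$, and enlarge $D$ to cover the remaining bounded values of $N$.
\end{proof}

\begin{remark}\label{rem:C1}
A bounded subset of $C^2[0,\tau]$ is relatively compact in $C^1[0,\tau]$. On such a set, a function with sufficiently small $L^2$ norm has small $C^1$ norm. We may therefore replace the conclusion of Proposition~\ref{prop:degree} by $\|W_{ij}\|_{C^1[0,\tau]}\le\eps$.

If Lemma~\ref{lem:scaling}(2) applies on $[0,1]$, the same conclusion holds on $[0,1]$, with $D$ depending also on $\eta$. Indeed, $\int_\tau^1W_{ij}^2\,dt$ then tends to zero uniformly as $\tau\to1$.
\end{remark}

\subsection{The linear bound}

\begin{theorem}\label{thm:away}
Let $\delta,\eta>0$. If every principal angle $\theta$ between members of a $\delta$--equilateral family in $G(k,n)$ satisfies $\cos^2\theta\ge\eta$, then the family has at most $C(\delta,\eta)\,k(n-k)$ members.
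\end{theorem}

\begin{proof}
Here $c$ and $C$ denote positive constants depending on $\delta$ and $\eta$. Lemma~\ref{lem:scaling}(2) applies on $[0,1]$. Put
\[
L(s):=\int_0^sW(t)\,d\nu(t),\qquad L:=L(1).
\]
Then $0\preceq L(s)\preceq L$. We estimate $\|L\|$ from above and from below.

\emph{First step: $\|L\|\le C\sqrt N$.}
Call $(i,j)$ typical if $i\ne j$ and $\|W_{ij}\|_{C^1[0,1]}\le\eps$, where $\eps<\frac12$. By Remark~\ref{rem:C1}, at most $(D+1)N$ pairs are not typical. For a typical pair put $f(t):=\phi(tW_{ij}(t))$, where $\phi(s)=\log(1+s)/s$ and $\phi(0)=1$. Both $|f-1|$ and $|f'|$ are at most $C_0\eps$, with $C_0$ absolute. Integrating \eqref{eq:main} by parts gives
\[
\alpha_i+\alpha_j=f(1)L_{ij}-\int_0^1L_{ij}(t)f'(t)\,dt .
\]
Consequently
\[
|L_{ij}-\alpha_i-\alpha_j|\le C_0\eps\Big(|L_{ij}|+\int_0^1|L_{ij}(t)|\,dt\Big).
\]
For the other pairs the left side is at most $C$. Since $L$ is symmetric with zero row sums, it is orthogonal to the matrix $(\alpha_i+\alpha_j)$. Using $\|L(t)\|\le\|L\|$, we obtain
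\[
\|L\|\le\|(L_{ij}-\alpha_i-\alpha_j)\|\le2C_0\eps\|L\|+C\sqrt{(D+1)N}.
\]
Choose $\eps$ with $2C_0\eps\le\frac12$.

\emph{Second step: projection onto a tangent space.}
Each $\E_i$ is the graph of a linear map $T_i:\E_1\to\E_1^\perp$. Its singular values are the tangents of the principal angles between $\E_1$ and $\E_i$, so $\|T_i\|^2\le\delta^2/\eta$. Write $V_i=\binom{I}{T_i}$. The columns of $V_i(V_i^\top V_i)^{-1/2}$ form an orthonormal basis of $\E_i$, and $(I-P_{\E_j})V_j=0$. As $V_i^\top V_i\succeq I$, for $i\ne j$ we get
\begin{equation}\label{eq:separated}
\|T_i-T_j\|^2\ge\|(I-P_{\E_j})V_i\|^2\ge\sum_l\sin^2\theta_l(\E_i,\E_j)\ge\frac{4\delta^2}{\pi^2}.
\end{equation}

Fix $t\in[\frac12,1]$. For a linear map $Z:\E_1\to\E_1^\perp$, let $\F_s$ be the graph of $sZ$, and let $\partial_Zv$ be the derivative of $v_t(\F_s)$ at $s=0$. Since
\[
\|v_t(\F_s)-v_t(\E_1)\|^2=2-2K_t(\F_s,\E_1)=2ts^2\|Z\|^2+O(s^4),
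\]
the map $Z\mapsto\partial_Zv/\sqrt{2t}$ is a linear isometry into $v_t(\E_1)^\perp$. Moreover,
\[
K_t(\E_i,\F_s)=\frac{\det\big((1-t)V_i^\top V_i+tV_i^\top P_{\F_s}V_i\big)}{\det(V_i^\top V_i)},
\qquad
\frac{d}{ds}P_{\F_s}\Big|_{s=0}=\begin{pmatrix}0&Z^\top\\Z&0\end{pmatrix}.
\]
Differentiating the determinant yields
\[
\langle v_t(\E_i),\partial_Zv\rangle=2tK_{i1}(t)\langle T_i(t),Z\rangle,
\qquad T_i(t):=T_i\big(I+(1-t)T_i^\top T_i\big)^{-1}.
\]
Project $e^{x_i(t)}v_t(\E_i)$ onto the span of $v_t(\E_1)$ and the vectors $\partial_Zv$. In orthonormal coordinates the result is
\[
y_i(t)=e^{x_i(t)}K_{i1}(t)\big(1,\sqrt{2t}\,T_i(t)\big)\in\R^{1+k(n-k)}.
\]
If $Y(t)$ is the matrix with rows $y_i(t)$, we conclude that $S(t)\succeq Y(t)Y(t)^\top$.

\emph{Third step: a lower bound for $\|L\|$.}
The vectors $y_i(1)$ are bounded and their first coordinates are at least $c$. So $T_i$ is a Lipschitz function of $y_i(1)$, and \eqref{eq:separated} gives $\|y_i(1)-y_j(1)\|\ge c$ for $i\ne j$.

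Let $\Pi$ be the orthogonal projection of $\R^N$ onto the column space of $(I-J/N)Y(1)$. Then $\Pi J=0$, the rank of $\Pi$ is at most $1+k(n-k)$, and
\[
\|\Pi Y(1)\|^2=\|(I-J/N)Y(1)\|^2\ge cN.
\]
By Lemma~\ref{lem:scaling} and the formula for $T_i(t)$, we have $\|Y(t)-Y(1)\|\le C(1-t)\sqrt N$. Hence, on an interval $[1-c,1]$,
\[
\tr(\Pi W(t))=t^{-1}\tr(\Pi S(t))\ge\|\Pi Y(t)\|^2\ge cN .
\]
For all other $t$ the trace is nonnegative. After integration, the first step gives
\[
cN\le\tr(\Pi L)\le\sqrt{1+k(n-k)}\;\|L\|\le C\sqrt{k(n-k)N}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
All principal angles are at most $\delta$, so Theorem~\ref{thm:away} applies with $\eta=\cos^2\delta$. For the lower bound, take $n-k+1$ unit vectors in $\R^{n-k+1}$ with pairwise scalar product $\cos\delta$, and add a fixed orthogonal $(k-1)$--plane to each of the lines they span.
\end{proof}

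\begin{remark}[Dependence on $k$]\label{rem:k}
Let $k\ge6$ and choose an odd prime $p$ with $k/4\le p\le k/2$. Consider the $p^2$ unitary matrices $O=A^aB^b$ with $0\le a,b<p$, where $A$ is the cyclic shift of $\mathbb C^p$ and $B=\mathrm{diag}(e^{2\pi il/p})_{l=0}^{p-1}$. For two different ones, $O^*O'$ has every $p$--th root of unity as a simple eigenvalue. The real $2p$--planes
\[
\{(\cos\varphi\cdot z,\ \sin\varphi\cdot Oz)\mid z\in\mathbb C^p\}\subset\R^{4p}
\]
are therefore equilateral. Their common distance varies continuously from $0$ at $\varphi=0$ to at least $2\pi/3$ at $\varphi=\pi/4$. After adding a fixed orthogonal summand, we get $N_\delta(k,n)\ge k^2/16$ for $\delta<\frac\pi2$. So the upper bound in Theorem~\ref{thm:A} has the correct order both when $k$ is bounded and when $n/k$ is bounded.
\end{remark}

\section{Large equilateral families near the cut locus}\label{sec:lower}

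Our planes will be direct sums of lines lying in mutually orthogonal spaces. The principal angles between two such planes are the angles between corresponding lines.

\subsection{Two families of spherical two--distance sets}

We need sets with one positive and one negative scalar product, the negative one being larger in absolute value. We obtain them from Kasami codes \cite{Kasami} and Kerdock codes. The device of appending coordinates to merge two scalar products is taken from de Caen \cite{deCaen}.

\begin{lemma}\label{lem:codes}
Let $q\ge h\ge4$ be powers of two. There are sets of unit vectors, with scalar products between distinct vectors in $\{s_+,-s_-\}$, having the following parameters:
\begin{enumerate}
\item $q^3$ vectors in dimension at most $hq^2$, with
\[
s_+=\frac{\kappa}{q+\kappa},\qquad s_-=\frac1{q+\kappa},\qquad\kappa:=\frac1{h-1};
\]
\item $q^4/8$ vectors in dimension at most $2q^2$, with
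\[
s_+=\frac{q-2}{q^2+q-2},\qquad s_-=\frac{q+2}{q^2+q-2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\chi$ be a nontrivial additive character of $\FF_q$; its values are $\pm1$. For $z\in\FF_{q^2}$ write $\bar z=z^q$. For $(a,b)\in\FF_{q^2}\times\FF_q$ define the unit vector
\[
\xi_{a,b}:=\frac1q\Big(\chi(az+\bar a\bar z+bz\bar z)\Big)_{z\in\FF_{q^2}}.
\]
Consider two such vectors whose indices differ by $(a,b)\ne(0,0)$. If $b=0$, they are orthogonal. If $b\ne0$, then
\[
az+\bar a\bar z+bz\bar z=b\,(z+\bar a/b)(\bar z+a/b)+a\bar a/b .
\]
The norm $z\bar z$ takes every nonzero value of $\FF_q$ exactly $q+1$ times, so $\sum_z\chi(bz\bar z)=-q$. The scalar product is therefore $-\chi(a\bar a/b)/q$.

Choose an additive subgroup $H\subseteq\FF_q$ of order $h$. Concatenate the vectors $\sqrt\kappa\,\xi_{a,b/\lambda}$ for $\lambda\in H\setminus\{0\}$. For an index difference with $b\ne0$, the scalar product becomes
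\[
-\frac\kappa q\sum_{\lambda\in H\setminus\{0\}}\chi(\lambda a\bar a/b)\in\Big\{-\frac1q,\ \frac\kappa q\Big\}.
\]
Now append $\sqrt{\kappa/q}\,e_b$ to the vector with index $(a,b)$, where the $e_b$ are $q$ new orthonormal vectors. The zero scalar products become $\kappa/q$ and the squared norms become $1+\kappa/q$. It remains to normalize.

(2) By \cite{CS,CCKS}, the space $\R^{q^2}$ has $q^2/2+1$ orthonormal bases such that vectors from different bases have scalar product $\pm1/q$. Use one of them as the coordinate basis. The others contain $q^4/2$ vectors with coordinates $\pm1/q$, and at least a quarter of these agree in their first two coordinates. Keep $q^4/8$ such vectors and delete these two coordinates. Then append $q^{-1/2}e_b$ to each vector from the $b$--th basis. The scalar products are now $\pm1/q-2/q^2$ and the squared norms are $1+1/q-2/q^2$. Again we normalize.
\end{proof}

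\subsection{Balancing the two distances}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Write $\delta^2=j\pi^2/4+\theta^2$ with $j\in\{1,\dots,k-1\}$ and $0\le\theta<\frac\pi2$. If $\theta>0$, use the first set in Lemma~\ref{lem:codes}, with $h$ fixed so large that
\begin{equation}\label{eq:h}
2\theta\tan(\theta/2)<\pi(1-2/h).
\end{equation}
If $\theta=0$, use the second set. We let $q\to\infty$, so that $s_\pm\to0$.

For a unit vector $\xi$ and $a\in[0,1]$, let $\ell_a(\xi)$ be the line spanned by $(\sqrt a,\sqrt{1-a}\,\xi)$. This replaces a scalar product $s$ by $a+(1-a)s$. To each vector of our set we associate the $k$--plane
\[
\E(\xi):=\underbrace{\ell_a(\xi)\oplus\dots\oplus\ell_a(\xi)}_{j\text{ times}}\oplus\,\ell_\beta(\xi)\oplus\R^{k-j-1}.
\]
Only two distances occur among these planes. We will choose $a$ and $\beta$ so that both equal $\delta$.

Let $a_*:=(s_--s_+)/(2+s_--s_+)$. For $a\in[0,a_*]$ define $\varphi>0$ and $\beta$ by
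\[
\varphi^2=\delta^2-j\arccos^2\big(a+(1-a)s_+\big),\qquad \beta+(1-\beta)s_+=\cos\varphi .
\]
Then $\varphi\to\theta$ and $\beta\to\cos\theta>0$, uniformly in $a$, and $\beta\in(0,1)$ for large $q$. Pairs with scalar product $s_+$ give planes at distance $\delta$. Define $\varphi'\in(\varphi,\frac\pi2)$ by $\cos\varphi'=\beta-(1-\beta)s_-$. Pairs with scalar product $-s_-$ give squared distance $\delta^2+\Delta(a)$, where
\[
\Delta(a)=j\Big(\arccos^2|a-(1-a)s_-|-\arccos^2\big(a+(1-a)s_+\big)\Big)+\varphi'^2-\varphi^2 .
\]

The function $\Delta$ is continuous. At $a=a_*$ its first term vanishes, so $\Delta(a_*)>0$. At $a=0$ we use
\[
\cos\varphi-\cos\varphi'=(1-\cos\varphi)\,\frac{s_++s_-}{1-s_+}
\]
and the fact that the derivative of $\arccos^2$ at $\cos\varphi$ is $-2\varphi/\sin\varphi$. The mean value theorem gives
\[
\frac{\Delta(0)}{s_++s_-}=-(1+o(1))\,j\pi\,\frac{s_--s_+}{s_-+s_+}+(1+o(1))\,2\varphi\tan\frac\varphi2 .
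\]
For the first set, $(s_--s_+)/(s_-+s_+)=1-2/h$, so $\Delta(0)<0$ for large $q$ by \eqref{eq:h}. For the second set this ratio is $2/q$, while
\[
2\varphi\tan(\varphi/2)\sim\varphi^2\sim j\pi s_+\sim j\pi/q .
\]
Again $\Delta(0)<0$ for large $q$. In both cases $\Delta$ has a zero, which gives a $\delta$--equilateral family.

The family has $q^3$ or $q^4/8$ members, respectively, and lies in dimension at most $C(k,\delta)q^2$. For large $n$, take the largest power of two $q$ for which this is at most $n$. Decreasing $c$ covers the remaining values of $n$.
\end{proof}

\section{Sharp upper bounds for planes}\label{sec:planes}

Now $k=2$ and $\frac\pi2\le\delta<\frac\pi{\sqrt2}$. The constants $c,C>0$ depend only on $\delta$. For two planes at distance $\delta$ we have
\begin{equation}\label{eq:angles}
\theta_0\le\theta_1\le\frac\delta{\sqrt2}<\frac\pi2,\qquad\text{where }\theta_0:=\sqrt{\delta^2-\pi^2/4}.
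\end{equation}
Given a $\delta$--equilateral family, write $P_i=P_{\E_i}$ and let $\omega_i\in\bigwedge^2\R^n$ be a unit bivector representing $\E_i$. We use the matrices
\begin{equation}\label{eq:Bpsi}
B_{ij}:=\langle\omega_i,\omega_j\rangle^2=\cos^2\theta_1\cos^2\theta_2,\qquad
\psi_{ij}:=\cos^2\theta_0-\langle P_i,P_j\rangle .
\end{equation}
Here $\theta_1,\theta_2$ are the principal angles of the pair, and $\langle P_i,P_j\rangle=\cos^2\theta_1+\cos^2\theta_2$. Note that $B\succeq0$, $B_{ii}=1$ and $-2\le\psi_{ii}\le-1$.

\subsection{Reduction to a neighborhood of the cut locus}

\begin{lemma}\label{lem:curve}
There is a smooth positive function $h$ near $0$, depending only on $\delta$, with the following property. For every small $\eps>0$ there is $\gamma>0$ such that, if $i\ne j$ and $B_{ij}\le2\gamma$, then
\begin{equation}\label{eq:near}
0\le\psi_{ij}\le\eps\qquad\text{and}\qquad B_{ij}=\psi_{ij}^2\,h(\psi_{ij}).
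\end{equation}
\end{lemma}

\begin{proof}
Put $s=\cos\theta_2\ge0$. Then $\cos^2\theta_1=f(s)$, where
\[
f(s):=\cos^2\sqrt{\delta^2-\arccos^2s}.
\]
Since $z\mapsto\cos^2\sqrt z$ is entire, $f$ is analytic near $0$. We have $f(0)=\cos^2\theta_0>0$ and $f'(0)=-\pi\sin(2\theta_0)/(2\theta_0)<0$, with the value $-\pi$ when $\theta_0=0$. Now
\[
\psi_{ij}=f(0)-f(s)-s^2,\qquad B_{ij}=s^2f(s).
\]
The first expression is an increasing analytic coordinate near $s=0$, and the second vanishes to order exactly two. This defines $h$. Finally, \eqref{eq:angles} shows that $s$ is small whenever $B_{ij}$ is small.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
For every $\gamma>0$, a $\delta$--equilateral family of $N$ planes contains a subfamily of size at least $c(\delta,\gamma)N$ in which either $B_{ij}\ge\gamma$ for all $i\ne j$, or $B_{ij}\le2\gamma$ for all $i\ne j$.
\end{lemma}

\begin{proof}
Let $\eps'>0$. By Remark~\ref{rem:C1}, the pairs with $\sup_{t\le1/2}|W_{ij}(t)|>\eps'$ form a graph of bounded degree. Take an independent set containing a constant proportion of the indices. The numbers $x_i(\frac14)$ and $x_i(\frac12)$ are bounded. After passing to a further constant proportion, each of them varies by at most $\eps'$.

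By \eqref{eq:SW}, the numbers $K_{ij}(\frac14)$ and $K_{ij}(\frac12)$ now vary by at most $C\eps'$ over the pairs $i\ne j$. The identity
\[
K_{ij}(t)=(1-t)^2+t(1-t)\langle P_i,P_j\rangle+t^2B_{ij}
\]
shows that $B_{ij}$ is a fixed affine function of these two numbers. For small $\eps'$, all off--diagonal $B_{ij}$ thus lie in an interval of length $\gamma$.
\end{proof}

In the first case of Lemma~\ref{lem:dichotomy}, Theorem~\ref{thm:away} applies with $\eta=\gamma$. In the second case we may assume \eqref{eq:near}.

\subsection{A cubic inequality}

The next result is the source of the exponent $3/2$. The matrix $\psi$ has at most one positive eigenvalue, whereas $B$, which is essentially its entrywise square, is positive semidefinite. Since the off--diagonal entries of $\psi$ are nonnegative, this forces both matrices to be close to rank one.

\begin{proposition}\label{prop:cubic}
If $\eps$ is small enough in terms of $\delta$, and \eqref{eq:near} holds for all $i\ne j$, then:
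\begin{enumerate}
\item the centered Gram matrix $G$ of $P_1,\dots,P_N$ satisfies $\|G\|^2\le CN^{4/3}$;
\item there is a set $H$ of at least $N/2$ indices such that the principal submatrix $B_H$ satisfies $\sum_{r\ge2}\lambda_r(B_H)^2\le CN$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $\sum_{i,j}\psi_{ij}\le0$. Then $\sum_{i\ne j}\psi_{ij}\le2N$, so $\|\psi\|^2$ and $\|B\|^2$ are at most $CN$. Since $G=-(I-J/N)\psi(I-J/N)$, both conclusions follow. From now on assume $\sum_{i,j}\psi_{ij}>0$.

\emph{First step: choice of a rank one approximation.}
Maximize $v^\top\psi v$ subject to $v_i\ge0$ and $\sum_iv_i^{3/2}=1$. The maximum $\mu$ is positive. At a maximizer, Lagrange's rule gives $(\psi v)_i=\mu\sqrt{v_i}$ whenever $v_i>0$. The same holds when $v_i=0$: maximality gives $(\psi v)_i\le0$, and the off--diagonal entries of $\psi$ are nonnegative. Define
\[
p_i:=\sqrt{\mu v_i},\qquad R_{ij}:=p_ip_j,\qquad\Lambda:=R-\psi .
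\]
Then $\psi v=(p^\top v)p$, so $\Lambda v=0$. Equivalently,
\begin{equation}\label{eq:null}
\sum_j\Lambda_{ij}p_j^2=0\qquad\text{for all }i .
\end{equation}

Put $w:=v/\sum_iv_i$, $\bar p:=w^\top p$, $u_i:=p_i-\bar p$ and $P_0:=\sum_iw_iP_i$. We have $\psi w=\bar p\,p$ and $w^\top\psi w=\bar p^{\,2}$. In particular $\bar pp_i$ and $\bar p^{\,2}$ lie in $[0,\eps]$. Expanding the scalar product also gives
\begin{equation}\label{eq:Lambda}
\Lambda_{ij}=\langle P_i-P_0,P_j-P_0\rangle+u_iu_j .
\end{equation}
Hence $\Lambda\succeq uu^\top$ and $\|G\|\le\|\Lambda\|$.

Define
\[
T:=\sum_{i\ne j}\Lambda_{ij}^2(R_{ij}+\psi_{ij})+\sum_ip_i^6 .
\]
Evaluate the inequality $(uu^\top)\circ(uu^\top)\preceq\Lambda\circ\Lambda$ on the vector $p$. Since $p_i^2+1\le\Lambda_{ii}\le p_i^2+2$, we obtain
\begin{equation}\label{eq:u}
\sum_{i,j}R_{ij}u_i^2u_j^2\le\sum_{i,j}R_{ij}\Lambda_{ij}^2\le C(T+N).
\end{equation}

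\emph{Second step: $T\le CN$.}
Set
\[
b_i:=\frac{\sqrt{h(\bar p^{\,2})}}{h(\bar pp_i)},\qquad\Gamma_{ij}:=b_ib_jB_{ij}-R_{ij}^2 .
\]
Then $b_ib_jh(s)=1+O(\eps)$ for $s\in[0,2\eps]$. By \eqref{eq:null} and the positivity of $\Lambda$ and $B$,
\begin{equation}\label{eq:positive}
\sum_{i,j}\Lambda_{ij}\Gamma_{ij}=\sum_{i,j}\Lambda_{ij}b_ib_jB_{ij}\ge0 .
\end{equation}
We estimate the terms on the left in three cases.

If $i=j$, then $\Lambda_{ii}\Gamma_{ii}\le C(p_i^2+2)-p_i^6\le C-\frac12p_i^6$.

If $i\ne j$ and $R_{ij}>2\eps$, then $\frac12R_{ij}\le\Lambda_{ij}\le R_{ij}$ and $b_ib_jB_{ij}\le2\psi_{ij}^2\le\frac12R_{ij}^2$. Therefore
\begin{equation}\label{eq:large}
\Lambda_{ij}\Gamma_{ij}\le-\tfrac13\Lambda_{ij}^2(R_{ij}+\psi_{ij}),\qquad|\Gamma_{ij}|\le2\Lambda_{ij}R_{ij}.
\end{equation}

If $i\ne j$ and $R_{ij}\le2\eps$, put $\Phi(s)=s^2h(s)$ and write
\[
\Gamma_{ij}=b_ib_j\big(\Phi(\psi_{ij})-\Phi(R_{ij})\big)+R_{ij}^2\big(b_ib_jh(R_{ij})-1\big).
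\]
For the first term we use $b_ib_j\Phi'(s)=2s(1+O(\eps))$ on $[0,2\eps]$. For the second,
\[
\log\big(b_ib_jh(R_{ij})\big)=\int_{\bar p}^{p_i}\!\int_{\bar p}^{p_j}\partial_y\partial_z\log h(yz)\,dz\,dy=O(|u_iu_j|),
\]
because $0\le yz\le2\eps$ at the four corners of the rectangle, and hence throughout it. This logarithm is also $O(\eps)$. It follows that
\begin{equation}\label{eq:small}
\Gamma_{ij}=-(1+O(\eps))\,\Lambda_{ij}(R_{ij}+\psi_{ij})+O\big(R_{ij}^2|u_iu_j|\big).
\end{equation}
For small $\eps$ this gives
\[
\Lambda_{ij}\Gamma_{ij}\le-\tfrac13\Lambda_{ij}^2(R_{ij}+\psi_{ij})+C\eps R_{ij}\big(\Lambda_{ij}^2+u_i^2u_j^2\big).
\]

Summing the three estimates and using \eqref{eq:u} and \eqref{eq:positive}, we find
\[
0\le CN-\tfrac13T+C\eps(T+N).
\]
The constants here do not depend on $\eps$. So $T\le CN$ when $\eps$ is small.

\emph{Third step: the two conclusions.}
For $i\ne j$ we have $|\Lambda_{ij}|\le R_{ij}+\psi_{ij}$. Hence $\sum_{i,j}|\Lambda_{ij}|^3\le C(T+N)\le CN$. By H\"older's inequality,
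\[
\|G\|^2\le\|\Lambda\|^2\le N^{2/3}(CN)^{2/3},
\]
which is (1).

For (2), let $H:=\{i\mid p_i^6\le2T/N\}$. Then $|H|\ge N/2$, and $R_{ij}\le C$ for $i,j\in H$. For distinct $i,j\in H$, the estimates \eqref{eq:large} and \eqref{eq:small} give
\[
\Gamma_{ij}^2\le C\Lambda_{ij}^2(R_{ij}+\psi_{ij})+CR_{ij}u_i^2u_j^2 .
\]
Also $|\Gamma_{ii}|\le C$ on $H$. By \eqref{eq:u}, $\sum_{i,j\in H}\Gamma_{ij}^2\le CN$. Since $b_i\ge c$, the matrix $B_H$ is within squared distance $CN$ of the matrix $(p_i^2p_j^2/(b_ib_j))$, which has rank at most one. The Eckart--Young Theorem gives (2).
\end{proof}

\subsection{The order of growth}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The first case is Theorem~\ref{thm:A}, the last was noted after Definition~\ref{def:N}, and the other lower bounds are Theorem~\ref{thm:B}. For the two remaining upper bounds, fix a small $\eps$ depending on $\delta$. By Lemmas~\ref{lem:curve} and~\ref{lem:dichotomy} and Theorem~\ref{thm:away}, it suffices to treat families satisfying \eqref{eq:near}. Put $c_0:=\cos(\delta/\sqrt2)>0$.

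Suppose that $\delta>\frac\pi2$, so that $\theta_0>0$. Let $i\ne j$. By \eqref{eq:angles} there is a unit vector $e\in\E_1$ with $\|P_ie\|\ge c_0$. Every nonzero vector of $\E_i$ makes an angle of at least $\theta_0$ with $\E_j$. Therefore
\[
\|P_iP_1-P_jP_1\|\ge\|P_ie-P_je\|\ge c_0\sin\theta_0 .
\]
The map $A\mapsto AP_1$ is an orthogonal projection of the space of $n\times n$ matrices onto a subspace of dimension $2n$. So the centered Gram matrix $G'$ of the $P_iP_1$ satisfies $G'\preceq G$, $\rank G'\le2n$ and $\tr G'\ge cN$. By \eqref{eq:trace} and Proposition~\ref{prop:cubic}(1),
\[
c^2N^2\le2n\|G\|^2\le CnN^{4/3}.
\]
Thus $N\le Cn^{3/2}$.

Suppose now that $\delta=\frac\pi2$. Let $\omega_i'$ be the projection of $\omega_i$ onto $\E_1\wedge\R^n$. This subspace has dimension $2n-3$, and its orthogonal complement is $\bigwedge^2\E_1^\perp$. In terms of the principal angles between $\E_1$ and $\E_i$,
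\[
\|\omega_i'\|^2=1-\sin^2\theta_1\sin^2\theta_2\ge c_0^2 .
\]
Take $H$ from Proposition~\ref{prop:cubic}(2), and put $B':=(\langle\omega_i',\omega_j'\rangle^2)_{i,j\in H}$. Then $0\preceq B'\preceq B_H$, $\rank B'\le2n^2$ and $\tr B'\ge c_0^4N/2$. By \eqref{eq:near}, $\lambda_1(B')\le\lambda_1(B_H)\le1+C\eps^2N$. If $\eps$ was chosen small enough, it follows that
\[
\frac{c_0^4}4N-1\le\sum_{r\ge2}\lambda_r(B')\le\sqrt{2n^2}\,\Big(\sum_{r\ge2}\lambda_r(B_H)^2\Big)^{1/2}\le Cn\sqrt N .
\]
Thus $N\le Cn^2$.
\end{proof}

\section{Table of notations}

\noindent
\begin{tabular}{p{0.2\textwidth}p{0.72\textwidth}}
$G(k,n)$ \dotfill & Grassmannian of $k$--planes in $\R^n$.\\
$\theta_1,\dots,\theta_k$ \dotfill & principal angles, in increasing order.\\
$d(\E,\F)$ \dotfill & geodesic distance.\\
$N_\delta(k,n)$ \dotfill & largest size of a $\delta$--equilateral family (Definition~\ref{def:N}).\\
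$P_\E$ \dotfill & orthogonal projection onto $\E$.\\
$J$, $\circ$, $\preceq$ \dotfill & all--ones matrix, entrywise product, semidefinite order.\\
$K_t$ \dotfill & the kernel \eqref{eq:K}.\\
$\nu$ \dotfill & the measure $dt/(2\sqrt{1-t})$ on $[0,1]$.\\
$x(t)$, $S(t)$, $W(t)$ \dotfill & scaling vector and rescaled matrices in \eqref{eq:SW}.\\
$s_+$, $-s_-$ \dotfill & the two scalar products in Lemma~\ref{lem:codes}.\\
$\theta_0$ \dotfill & the angle $\sqrt{\delta^2-\pi^2/4}$.\\
$B$, $\psi$ \dotfill & the matrices \eqref{eq:Bpsi}.
\end{tabular}

\end{document}
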